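\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\def\Z{{\mathbb Z}} \def\R{{\mathbb R}} \def\Q{{\mathbb Q}} \def\F{{\mathbb F}}
\def\tH{\widetilde H}
\DeclareMathOperator{\cp}{cap}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\Tor}{Tor}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Stable sets on a cycle and a topological Tverberg theorem\\ in characteristic zero}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The obstruction behind the topological Tverberg theorem has finite order, so it disappears with rational coefficients.
We show that another obstruction survives.
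{\it If $n>\frac32r(d+1)$, then for every rational augmentation-preserving chain map from the simplex with $n$ vertices to a $d$-complex there are $r$ pairwise disjoint faces whose supports have a common point.}
Here $r$ is arbitrary.
With $8$ in place of $\frac32$, the same holds over every field.

The proof uses the complexes of $r$-stable subsets of $\Z/p$ which Frick and Sober\'on introduced to treat the Tverberg problem beyond prime powers.
We compute their homology in a range of degrees and find the homology of an odd-dimensional sphere.
Thus the connectivity statement whose proof they retracted is false.
The best acyclicity of an invariant complex of $r$-stable sets is $\frac{2p}{3r}+O(1)$, rather than $\frac pr+O(1)$.
\end{abstract}

\tableofcontents

\section{Introduction and statement of results}\label{s:in}

Throughout, $r\ge2$ and $d\ge0$ are integers, $\F$ is a field, and complexes are finite.
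Let $\Delta_{n-1}$ be the simplex with vertex set $[n]=\{1,\ldots,n\}$.
A continuous map defined on $\Delta_{n-1}$ is an {\bf almost $r$-embedding} if no $r$ pairwise disjoint faces have a common point in their images.

\medskip\noindent
{\bf Theorem \ref{t:main}$'$.} (B\'ar\'any--Shlosman--Sz\H ucs, \"Ozaydin, Volovikov)
{\it If $r$ is a prime power and $n>(r-1)(d+1)$, then there is no almost $r$-embedding $\Delta_{n-1}\to\R^d$.}

\medskip
The proofs \cite{BSS,Oz,Vo} use homology modulo the prime that divides $r$.
For other $r$ the statement is false in high dimensions \cite{MW,BFZ}; much larger counterexamples are given in \cite{AKS}.
We ask what remains true when the coefficients are unrelated to $r$.

Let $C(Y)$ be the augmented chain complex of a simplicial complex $Y$ over $\F$.
Thus the empty face has degree $-1$.
Let $\varphi\colon C(\Delta_{n-1})\to C(Y)$ be a chain map with $\varphi(\emptyset)=\emptyset$.
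The {\it support} of a face $\sigma$ is the union of all closed simplices that occur in the chains $\varphi(\tau)$, $\tau\subset\sigma$.
Call $\varphi$ an {\bf $\F$-homological almost $r$-embedding} if no $r$ pairwise disjoint faces have a common point in their supports.
For $r=2$ and $\F=\F_2$ this notion is due to \cite{Wa,GPPTW}.

\begin{theorem}\label{t:main}
There is no $\F$-homological almost $r$-embedding of $\Delta_{n-1}$ in a complex of dimension $d$ in either of the following cases:

(a) $\F$ has characteristic zero and $n>\frac32r(d+1)$;

(b) $\F$ is arbitrary and $n>8r(d+1)$.
\end{theorem}

The main ingredient is a computation of homology.
Let $p>r$ be a prime, and put $L:=\lfloor p/r\rfloor$.
A non-empty subset of $\Z/p$ cuts the circle of length $p$ into arcs, called its {\it gaps}.
The subset is {\bf $r$-stable} if all its gaps have length at least $r$.
For $1\le a\le L$ let $K_a=K_a(p,r)$ be the complex of all subsets of $r$-stable sets with at least $a$ elements.
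So $K_1$ is the complex of all $r$-stable sets.
A complex is {\it $m$-acyclic} if its reduced homology over $\F$ vanishes in degrees at most $m$.

\begin{theorem}\label{t:stable}
Assume that $L\ge5$.

(a) If $v\ge0$ and $3v+5\le L$, then for every field $\F$ and every $i\le L-v-3$
$$\tH_i(K_{L-v};\F)\cong\begin{cases}\F& i=2v+1,\\ 0&\text{otherwise.}\end{cases}$$

(b) If a $\Z/p$-invariant subcomplex of $K_1$ is $m$-acyclic over $\F_p$, then $m\le(2L+1)/3$.
\end{theorem}

For $v=\lfloor(L-5)/3\rfloor$ part (a) gives a $2v$-acyclic invariant complex, and $2v\ge(2L-14)/3$.
So (b) is sharp up to an additive constant.

\begin{remark}[motivation and related work]\label{r:mot}
(a) Blagojevi\'c, Frick and Ziegler conjectured that there is no almost $r$-embedding $\Delta_{r(d+1)-1}\to\R^d$; this is one half of \cite[Conjecture 5.5]{BFZ}.
Frick and Sober\'on \cite[\S4]{FS} reduced this statement to the existence, for large primes $p$, of invariant complexes on $\Z/p$ that have $r$ pairwise non-adjacent vertices and are $(p/r-o(p))$-connected.
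They proposed $K_{L-1}$, for $p\equiv1\pmod r$, and stated that it is $(L-3)$-connected \cite[Theorem 5.1]{FS}.
Their erratum of 2023 reports that the proof is incomplete.

Theorem \ref{t:stable}.a gives $\tH_3(K_{L-1})\ne0$ for $L\ge8$, so that proof cannot be completed.
Theorem \ref{t:stable}.b shows that no other complex of stable sets can take the place of $K_{L-1}$.
The use of large primes, the complexes $K_a$, and the plan of Lemma \ref{l:red} below all come from \cite{FS}.

(b) This paper does not settle that conjecture, and it does not improve the bounds for {\it continuous} maps.
For continuous maps one may choose the coefficients, and rounding $r$ up to a prime power is more efficient.
Theorem \ref{t:main} concerns prescribed coefficients.
In characteristic $p$ rounding up to a power of $p$ may cost a factor close to $p$, and in characteristic zero it is not available.
We know of no earlier bound linear in $r$ and $d$ in characteristic zero.

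(c) Karasev \cite{Ka} constructed an almost $r$-embedding of the simplex with $r(d+1)-1$ vertices in a $d$-complex.
So Theorem \ref{t:main} is optimal up to the constants $\frac32$ and $8$.
We do not know the best constants.
For example, over $\Q$ part (a) requires $3d+4$ vertices for $r=2$, and $9d+10$ vertices for $r=6$.

(d) The homotopy type of the full complex $K_1$ was found by Kozlov \cite{Ko} for $r=2$, and recursively by Adamaszek \cite{Ad} in general.
In that recursion, lengthening the cycle by $3r$ produces a double suspension together with further wedge summands.
This agrees with the ratio $\frac2{3r}$ above.
The degrees $2v$ and $2v+1$ in \S\ref{s:st} are familiar from the cyclic bar construction of $\F[x]/(x^r)$, cf. \cite{HM}.
\end{remark}

A complex is {\it $d$-Leray over $\Q$} if all its induced subcomplexes have zero reduced rational homology in degrees at least $d$; see \cite{KM} for the role of this notion in Helly-type theorems.
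In the following statement one may think of $X_\sigma$ as the convex hull of the points indexed by $\sigma$.

\begin{corollary}\label{c:ler}
Let $X_\sigma$, $\emptyset\ne\sigma\subset[n]$, be non-empty sets with $X_\tau\subset X_\sigma$ for $\tau\subset\sigma$.
Suppose that the nerve of this indexed family is $d$-Leray over $\Q$ and that $n>\frac32r(d+1)$.
Then $X_{\sigma_1}\cap\ldots\cap X_{\sigma_r}\ne\emptyset$ for some pairwise disjoint $\sigma_1,\ldots,\sigma_r$.
\end{corollary}

\section{Deduction of Theorem \ref{t:main} and Corollary \ref{c:ler} from Theorem \ref{t:stable}}\label{s:ded}

We prove both results in an algebraic form.
A {\bf $d$-dimensional system on $[n]$} consists of the following data:

$\bullet$ a chain complex $C$ of finite-dimensional $\F$-spaces in degrees $-1,\ldots,d$, with chosen bases, where the basis of $C_{-1}$ is a single element $\emptyset$;

$\bullet$ for every $\sigma\subset[n]$ a subcomplex $C_\sigma$ spanned by basis elements, with $C_\emptyset=C_{-1}$;

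$\bullet$ a chain map $\varphi\colon C(\Delta_{n-1})\to C$ such that $\varphi(\emptyset)=\emptyset$ and $\varphi(\sigma)\in C_\sigma$ for all $\sigma$.

\noindent
An {\it $r$-fold cell} of the system is a basis element other than $\emptyset$ that lies in $C_{\sigma_1}\cap\ldots\cap C_{\sigma_r}$ for some pairwise disjoint $\sigma_1,\ldots,\sigma_r$.

\begin{proposition}\label{p:sys}
In either case of Theorem \ref{t:main}, every $d$-dimensional system on $[n]$ has an $r$-fold cell.
\end{proposition}

Theorem \ref{t:main} follows by taking for $C_\sigma$ the chain complex of the support of $\sigma$.

The next lemma is a chain-level version of the reduction in \cite[\S4]{FS}.
Its last step is Dold's argument \cite{Do}, applied to a shifted cyclic subgroup in the sense of \cite{Ca}.

\begin{lemma}[Reduction]\label{l:red}
Let $\F$ have characteristic $p$, and let $E=(\Z/p)^k$.
Let $K$ be a translation-invariant $(\kappa-2)$-acyclic complex on the vertex set $E$ that has $r$ pairwise non-adjacent vertices.
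If $n\kappa>|E|(d+1)$, then every $d$-dimensional system on $[n]$ has an $r$-fold cell.
\end{lemma}

\begin{proof}
After extending $\F$ we may choose $\lambda_1,\ldots,\lambda_k\in\F$ linearly independent over $\F_p$.
Take a basis $g_1,\ldots,g_k$ of $E$, and put $u:=\sum\lambda_i(g_i-1)\in\F[E]$.
Then $u^p=0$, so every $\F[E]$-module is a module over $\Lambda:=\F[u]/(u^p)$.

For each proper subgroup $E'$ the module $\F[E/E']$ is $\Lambda$-free.
Indeed, it is an algebra of the form $\F[z_1,\ldots,z_l]/(z_1^p,\ldots,z_l^p)$.
The linear part of the image of $u$ is $\sum\bar g_i\otimes\lambda_i\in(E/E')\otimes\F$, which is non-zero.
So this image can be taken as $z_1$.

Tensor products below are those corresponding to joins: raise degrees by one, multiply, and lower the degree by one.
The group $E$ permutes the factors of $C^{\otimes E}$, with the usual signs.
A face of the join $K^{*n}$ is a family $(\sigma_t)_{t\in E}$ of subsets of $[n]$ such that $\{t:i\in\sigma_t\}\in K$ for every $i\in[n]$.
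Hence $\varphi^{\otimes E}$ restricts to an equivariant chain map
$$\Phi\colon C(K^{*n})\to Z:=\sum_{(\sigma_t)\in K^{*n}}\ \bigotimes_{t\in E}C_{\sigma_t}\ \subset\ C^{\otimes E}.$$
The sets $\sigma_t$ indexed by the $r$ non-adjacent vertices are pairwise disjoint.

Suppose that there is no $r$-fold cell.
Then $Z$ contains no basis element $y\otimes\ldots\otimes y$ with $y\ne\emptyset$.
A $p$-group has only the trivial character in characteristic $p$.
So for $i\ge0$ the module $Z_i$ is a sum of modules $\F[E/E']$ with $E'$ proper, and is therefore $\Lambda$-free.
Also $Z_i=0$ for $i>m:=|E|(d+1)-1$.
On the other hand, $K^{*n}$ is $(n\kappa-2)$-acyclic by the K\"unneth formula, and $n\kappa-2\ge m$.

Let $W$ be a free resolution of $\F$ over $\Lambda$.
By acyclicity there is an augmentation-preserving $\Lambda$-chain map $W\to C(K^{*n})$ defined in degrees at most $m+1$.
By freeness there is such a map $Z\to W$ in all degrees.
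Their composition with $\Phi$ extends to a self-map of $W$ that lifts the identity of $\F$ and is zero in degree $m+1$.
Such a self-map is homotopic to the identity.
This contradicts $\Tor^\Lambda_{m+1}(\F,\F)\ne0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:sys} modulo Theorem \ref{t:stable}.a and Lemma \ref{l:link}.a]
{\it Case (a).}
The matrix entries of $\varphi$ and of the differential of $C$ generate a finitely generated subring of $\F$.
For all but finitely many primes $p$ this ring has a homomorphism to a field of characteristic $p$.
Applying it, and keeping the basis of each $C_\sigma$, gives a system with the same $r$-fold cells.

Take $v=\lfloor(L-5)/3\rfloor$, $E=\Z/p$, $K=K_{L-v}$ and $\kappa=2v+2$.
The vertices $1,\ldots,r$ are pairwise non-adjacent, and $\kappa/p\to\frac2{3r}$ as $p\to\infty$.
So Lemma \ref{l:red} applies for large $p$.

\smallskip
{\it Case (b).}
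By (a) we may assume that $\F$ has characteristic $p>0$.
Choose $b\ge0$ with $p^b<r\le p^{b+1}$, and put $s:=\lceil r/p^b\rceil$.
Then $2\le s\le p$ and $r\le p^bs<2r$.
Define an invariant complex $K'$ of $s$-stable subsets of $\Z/p$, and a number $\kappa$, as follows.

$\bullet$ If $p\le2s$, then $K'$ consists of $p$ points and $\kappa=1$.

$\bullet$ If $2s<p<8s$, then $K'$ is the cycle with edges $\{t,t+s\}$ and $\kappa=2$.

$\bullet$ If $p\ge8s$, put $L=\lfloor p/s\rfloor$ and $v=\lfloor(L-5)/3\rfloor$.
Then $K'=K_{L-v}(p,s)$ and $\kappa=2v+2$.

\noindent
In the last case $\kappa\ge(2L-8)/3\ge(L+1)/4$.
So $p\le4s\kappa$ in all cases.
Moreover, the link of every face $T$ of $K'$, including $T=\emptyset$, is $(\kappa-|T|-2)$-acyclic.
In the last case this follows from Theorem \ref{t:stable}.a and Lemma \ref{l:link}.a.

Let $H=(\Z/p)^b$ and $E=\Z/p\times H$.
Let $K$ consist of the subsets of $E$ that project bijectively onto faces of $K'$.
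Write $\F^H=\F\oplus V$, where $V$ is the kernel of the sum of coordinates.
This splits $C(K)$ into the direct sum over $T\in K'$ of the complexes $C(\lk T)\otimes V^{\otimes T}$, shifted up by $|T|$ (cf. the inflation formula in \cite{BWW}).
Hence $K$ is $(\kappa-2)$-acyclic.
The set $\{1,\ldots,s\}\times H$ consists of at least $r$ pairwise non-adjacent vertices.
Finally,
$$|E|(d+1)\le4s\kappa p^b(d+1)<8r\kappa(d+1)<n\kappa,$$
so Lemma \ref{l:red} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:ler}]
Let $N$ be the nerve.
We may assume that $N$ is not a simplex.
Take a variable $x_\sigma$ for each vertex of $N$.
Let $J\subset\Q[x_\sigma]$ be the ideal generated by the monomials $m_A:=\prod_{\sigma\notin A}x_\sigma$, $A\in N$.
By Hochster's formula the Stanley--Reisner ring of $N$ has regularity at most $d$.
By Terai's duality this regularity equals the projective dimension of $J$; see \cite[Chapter 5]{MS}.

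So $J$ has a minimal multigraded free resolution of length at most $d$.
The multidegrees of its basis elements are squarefree monomials in $J$, that is, monomials $m_A$ with $A\in N$.
Setting all variables equal to $1$ in the augmented resolution gives a complex $C$ in degrees $-1,\ldots,d$ with $C_{-1}=\Q$.

For non-empty $\sigma$ the family $A(\sigma):=\{\sigma':\sigma'\supset\sigma\}$ is a face of $N$.
Let $C_\sigma$ be spanned by $C_{-1}$ and the basis elements whose multidegrees divide $m_{A(\sigma)}$.
This is the part of the augmented resolution in multidegree $m_{A(\sigma)}$, so it is exact.
Also $C_\tau\subset C_\sigma$ for $\tau\subset\sigma$.
Hence a chain map with $\varphi(\sigma)\in C_\sigma$ can be constructed by induction on $|\sigma|$.

Proposition \ref{p:sys} gives an $r$-fold cell for some $\sigma_1,\ldots,\sigma_r$.
If its multidegree is $m_A$, then $\sigma_1,\ldots,\sigma_r\in A\in N$.
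\end{proof}

\section{Proof of Theorem \ref{t:stable}}\label{s:st}

Write the length of a gap as $rm+\delta$ with $m\ge1$ and $0\le\delta<r$.
Call $(m,\delta)$ the {\it letter} of the gap, and $\delta$ its {\it residue}.
The {\it capacity} $\cp\sigma$ of a stable set $\sigma$ is the sum of the numbers $m$ over its gaps.
A gap with letter $(m,\delta)$ has room for exactly $m-1$ further points.
So a non-empty stable set $\sigma$ lies in $K_a$ if and only if $\cp\sigma\ge a$.

Deleting a point merges two gaps.
If their residues sum to less than $r$, then the letters add and the capacity is unchanged.
Otherwise the capacity increases by one.
We filter by capacity and compute the graded pieces.
The residues then behave like the exponents in $\F[x]/(x^r)$.

Put $I:=\{1,\ldots,p-r\}$.
For $1\le a\le L$ let $P_a$ be the complex of subsets of stable sets $\sigma\subset I$ with $|\sigma|\ge a$.
Such $\sigma$ exist because $1+(L-1)r\le p-r$.
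Part (b) of the next lemma is also contained in \cite[Claim 5.2]{FS}.

\begin{lemma}\label{l:link}
(a) The link of a non-empty face $T$ in $K_a$ is $(a-|T|-2)$-acyclic.

(b) The complex $P_a$ is $(a-2)$-acyclic.
\end{lemma}

\begin{proof}
Let $B(b,s)$ be spanned by the words in letters $(m,\delta)$ with sum $(b,s)$.
Its differential is the alternating sum of the ways to add two adjacent letters.
A term is zero if the two residues sum to at least $r$.

We claim that $B(b,s)$ has homology only in word length $b$.
This is clear for $b=1$.
For $b\ge2$ let $B'$ be the subcomplex spanned by the words whose first letter is $(1,0)$ or has $m\ge2$.
Adding the first two letters is a bijection from words of the former kind to words of the latter kind.
So $B'$ is the cone of an isomorphism, and is exact.
The quotient by $B'$ is $\bigoplus_{\delta=1}^{r-1}B(b-1,s-\delta)$, with word length increased by one.
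The claim follows by induction.

(a) The complex $C(\lk T)$ has a basis formed by the stable sets $\sigma\supset T$ with $\cp\sigma\ge a$.
Filter it by capacity.
Each graded piece is a sum of tensor products of complexes $B(b,s)$, with one factor for each gap of $T$.
By the claim it has homology only where $|\sigma|=\cp\sigma\ge a$.
This means degree at least $a-|T|-1$.

(b) Regard $I$ as a subset of $\Z$, and adjoin the points $1-r$ and $p$ to each stable $\sigma\subset I$.
Then $\sigma\in P_a$ if and only if the letters of the resulting $|\sigma|+1$ gaps have sum $(b,s)$ with $b\ge a+1$.
Filter by $b$.
By the claim, homology occurs only where $|\sigma|\ge a$.
\end{proof}

Define a chain complex $Q(M,s)$ as follows.
Its basis in degree $k\ge0$ consists of the symbols
$$(n_0,\delta_1,n_1,\ldots,\delta_k,n_k),\qquad 0\le n_0<\ldots<n_k<M,\quad 0\le\delta_i<r,\quad \sum\delta_i=s.$$
For $k\ge1$ the differential is $\sum_{i=0}^k(-1)^i\partial_i$, where $\partial_i$ deletes $n_i$ according to these rules.

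$\bullet$ For $0<i<k$ it replaces $\delta_i,\delta_{i+1}$ by their sum, and is zero if the sum is at least $r$.

$\bullet$ For $i=0$ or $i=k$ it also deletes the adjacent $\delta$, and is zero unless that $\delta$ is $0$.

\begin{lemma}\label{l:Q}
Let $i\le M-2$.
Then $H_i(Q(M,s))\cong\F$ if $(i,s)=(2j,jr)$ or $(i,s)=(2j+1,jr+1)$ for some $j\ge0$.
Otherwise $H_i(Q(M,s))=0$.
\end{lemma}

\begin{proof}
Let $\overline B(s)$ be the weight $s$ part of the reduced bar complex of $A:=\F[x]/(x^r)$.
It is spanned by the words $[x^{\delta_1}|\ldots|x^{\delta_k}]$ with $0<\delta_i<r$ and $\sum\delta_i=s$.
Its homology is the weight $s$ part of $\Tor^A(\F,\F)$.
The minimal resolution of $\F$ over $A$ has differentials $x,x^{r-1},x,\ldots$.
So $\Tor^A_{2j}$ and $\Tor^A_{2j+1}$ are one-dimensional, of weights $jr$ and $jr+1$.

Define $\pi\colon Q(M,s)\to\overline B(s)$ by sending a symbol to $[x^{\delta_1}|\ldots|x^{\delta_k}]$ if all $\delta_i\ne0$, and to zero otherwise.
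This is a chain map.
Indeed, if all $\delta_i\ne0$, then the end faces vanish and the inner faces give the bar differential.
If exactly one $\delta_i$ is zero, then the images of $\partial_{i-1}$ and $\partial_i$ cancel, and $\pi$ kills the other faces.
If at least two $\delta_i$ are zero, then $\pi$ kills every face.

It suffices to show that $\pi$ is a quasi-isomorphism onto the subcomplex of words of length at most $M-1$.
Filter both complexes by the number $j$ of non-zero $\delta_i$.
The graded pieces split according to the sequence of these non-zero numbers.
Fix such a sequence.
It cuts $\{n_0,\ldots,n_k\}$ into non-empty blocks $S_0<\ldots<S_j$, and the graded differential deletes an element from a block that has at least two elements.

Up to signs and a shift by $j$, this is the cellular chain complex of the union of the products of simplices $S_0\times\ldots\times S_j$.
The union is empty for $M\le j$.
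For $M>j$ it is contractible, by induction on $j$.
Indeed, for $j=0$ it is a simplex.
For $j>0$, forgetting $S_0$ maps it onto the analogous union for $\{1,\ldots,M-1\}$, and the preimage of each open cell is the product of that cell with a simplex.
The map $\pi$ is non-zero on each vertex of the union.
So it is a quasi-isomorphism on each graded piece.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:stable}.a]
{\it Cutting the circle.}
Let $D_a$ consist of the faces of $K_a$ contained in $I$, and put $D_{L+1}:=\{\emptyset\}$.
A stable set has at most one point outside $I$.
So $C(K_a)/C(D_a)$ is a sum of chain complexes of vertex links, shifted up by one.
By Lemma \ref{l:link}.a,
\begin{equation}\label{e:cut}
\tH_i(D_a)\cong\tH_i(K_a)\qquad\text{for } i\le a-3.
\end{equation}
For the same reason $D_{a+1}\subset P_a\subset D_a$.
By Lemma \ref{l:link}.b the map $\tH_i(D_{a+1})\to\tH_i(D_a)$ is zero for $i\le a-2$.
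Put $R_a:=C(D_a)/C(D_{a+1})$.
We obtain exact sequences
\begin{equation}\label{e:ses}
0\to\tH_i(D_a)\to H_i(R_a)\to\tH_{i-1}(D_{a+1})\to0\qquad\text{for } i\le a-2.
\end{equation}

{\it The homology of $R_a$.}
Put $v:=L-a$ and $s:=p-ar$.
Since $p$ is a prime greater than $r$, we have $s=vr+e$ with $1\le e<r$.
The basis of $R_a$ consists of the stable sets $\{t_0<\ldots<t_k\}\subset I$ of capacity $a$.
Let $\delta_i$, $1\le i\le k$, be the residue of the gap from $t_{i-1}$ to $t_i$.
Let $\delta_0$ be the residue of the remaining gap.
Having capacity $a$ means that $\delta_0+\ldots+\delta_k=s$.

The differential of $R_a$ does not decrease $\delta_0$.
Filter by $\delta_0$.
In a graded piece an end point can be deleted only if the adjacent inner gap has residue zero.
So the piece splits according to the number $\beta\in\{1,\ldots,r\}$ congruent to $t_0$ modulo $r$.
Write
$$t_i=\beta+rn_i+\delta_1+\ldots+\delta_i.$$
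Stability and $t_0\ge1$ say that $0\le n_0<\ldots<n_k$.
The condition $t_k\le p-r$ says that
$$n_k<M:=\Big\lfloor\frac{ar+\delta_0-\beta}r\Big\rfloor\in\{a-1,a\}.$$
Thus the summand with given $\delta_0$ and $\beta$ is $Q(M,s-\delta_0)$.

By Lemma \ref{l:Q}, in degrees at most $a-3$ only two values of $\delta_0$ contribute.
The value $e$ gives $r$ classes in degree $2v$, and the value $e-1$ gives $r$ classes in degree $2v+1$.
The spectral sequence of the filtration now shows that
\begin{equation}\label{e:van}
H_i(R_a)=0\qquad\text{for } i\le a-3,\ \ i\ne2v,\,2v+1,
\end{equation}
\begin{equation}\label{e:eq}
\dim H_{2v}(R_a)=\dim H_{2v+1}(R_a)\qquad\text{if } 2v+2\le a-3.
\end{equation}

{\it Induction on $v$.}
The assumption $3v+5\le L$ means that $2v+2\le a-3$.
By \eqref{e:cut} it suffices to compute the homology of $D_a$.
By \eqref{e:ses} and \eqref{e:van}, in degrees at most $a-3$ it can be non-zero only in degrees $2v$ and $2v+1$.

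The sequence \eqref{e:ses} for $a-1$ shows that $\tH_{2v}(D_a)$ is a quotient of $H_{2v+1}(R_{a-1})$.
The latter is zero by \eqref{e:van} for $a-1$.
So $\tH_{2v}(D_a)=0$.

We have $\tH_{2v-1}(D_{a+1})\cong\F$ and $\tH_{2v}(D_{a+1})=0$.
For $v=0$ this holds because $D_{L+1}=\{\emptyset\}$, and for $v>0$ it holds by induction.
Hence \eqref{e:ses} gives $H_{2v}(R_a)\cong\F$ and $\tH_{2v+1}(D_a)\cong H_{2v+1}(R_a)$.
By \eqref{e:eq} the last space is one-dimensional.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:stable}.b]
Use coefficients in $\F_p$.
The group $G=\Z/p$ acts freely on the non-empty faces of $K_1$.
Put $v:=\lfloor(L-5)/3\rfloor$ and $a:=L-v$.

First we show that $H_{2v+2}(K_a/G)=0$.
Let $a\le b\le L$, and regard $K_{L+1}/G$ as empty.
The relative chain complex of $(K_b/G,K_{b+1}/G)$ is spanned by the oriented cyclic words of letters with sum $(b,p-br)$.

These cyclic words have a second description.
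Consider the non-empty subsets of $\Z/b$ whose gaps carry labels from $\{0,\ldots,r-1\}$ with sum $p-br$.
Deleting a point adds two labels, and gives zero if their sum is at least $r$.
This defines a chain complex $R'_b$ whose complex of $\Z/b$-coinvariants is the above complex of cyclic words.
Since $b$ is invertible in $\F_p$, the space $H_i(K_b/G,K_{b+1}/G)$ is a summand of $H_i(R'_b)$.

Identify $\Z/b$ with $\{0,\ldots,b-1\}$, and filter $R'_b$ by the label $\delta_0$ of the gap from the last point to the first.
The graded pieces are $Q(b,p-br-\delta_0)$.
By Lemma \ref{l:Q}, we have $H_i(R'_b)=0$ for $2(L-b)+1<i\le b-2$.
The degree $i=2v+2$ is in this range for every $b\ge a$.
So $H_{2v+2}(K_a/G)=0$.

Let $\xi\in H^2(K_1/G)$ be the pull-back of a generator of $H^2(BG)$.
Then $\xi^{v+1}$ vanishes on $K_a/G$.
So for $j\ge v+1$ the class $\xi^j$ comes from $H^{2j}(K_1/G,K_a/G)$.
Faces outside $K_a$ have dimension at most $a-2$.
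Hence $\xi^j=0$ for $j:=\lceil(a-1)/2\rceil\ge v+1$.

If $X\subset K_1$ is invariant and $m$-acyclic, then $H^i(BG)\to H^i(X/G)$ is injective for $i\le m+1$.
All powers of the generator of $H^2(BG)$ are non-zero.
Therefore $m+1<2j\le a$, and so $m\le a-2\le(2L+1)/3$.
\end{proof}

\begin{thebibliography}{GPPTW}

\bibitem[Ad]{Ad} M. Adamaszek, Splittings of independence complexes and the powers of cycles, arXiv:1106.6250.

\bibitem[AKS]{AKS} S. Avvakumov, R. Karasev, A. Skopenkov, Stronger counterexamples to the topological Tverberg conjecture, arXiv:1908.08731.

\bibitem[BSS]{BSS} I. B\'ar\'any, S. B. Shlosman, A. Sz\H ucs, On a topological generalization of a theorem of Tverberg, J. London Math. Soc. 23 (1981).

\bibitem[BWW]{BWW} A. Bj\"orner, M. L. Wachs, V. Welker, Poset fiber theorems, Trans. Amer. Math. Soc. 357 (2005).

\bibitem[BFZ]{BFZ} P. V. M. Blagojevi\'c, F. Frick, G. M. Ziegler, Barycenters of polytope skeleta and counterexamples to the topological Tverberg conjecture, via constraints, arXiv:1510.07984.

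\bibitem[Ca]{Ca} J. F. Carlson, The varieties and the cohomology ring of a module, J. Algebra 85 (1983).

\bibitem[Do]{Do} A. Dold, Simple proofs of some Borsuk--Ulam results, Contemp. Math. 19 (1983).

\bibitem[FS]{FS} F. Frick, P. Sober\'on, The topological Tverberg problem beyond prime powers, arXiv:2005.05251 (with the erratum of 2023).

\bibitem[GPPTW]{GPPTW} X. Goaoc, P. Pat\'ak, Z. Pat\'akov\'a, M. Tancer, U. Wagner, Bounding Helly numbers via Betti numbers, arXiv:1310.4613.

\bibitem[HM]{HM} L. Hesselholt, I. Madsen, Cyclic polytopes and $K$-theory of truncated polynomial algebras, Invent. Math. 130 (1997).

\bibitem[KM]{KM} G. Kalai, R. Meshulam, Leray numbers of projections and a topological Helly type theorem, arXiv:0704.0277.

\bibitem[Ka]{Ka} R. Karasev, A topological central point theorem, Topology Appl. 159 (2012).

\bibitem[Ko]{Ko} D. N. Kozlov, Complexes of directed trees, J. Combin. Theory Ser. A 88 (1999).

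\bibitem[MW]{MW} I. Mabillard, U. Wagner, Eliminating higher-multiplicity intersections, I. A Whitney trick for Tverberg-type problems, arXiv:1508.02349.

\bibitem[MS]{MS} E. Miller, B. Sturmfels, Combinatorial Commutative Algebra, Springer, 2005.

\bibitem[Oz]{Oz} M. \"Ozaydin, Equivariant maps for the symmetric group, preprint, 1987.

\bibitem[Vo]{Vo} A. Yu. Volovikov, On a topological generalization of the Tverberg theorem, Math. Notes 59 (1996).

\bibitem[Wa]{Wa} U. Wagner, Minors in random and expanding hypergraphs, Proc. 27th Symposium on Computational Geometry, 2011.

\end{thebibliography}

\end{document}
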